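\documentclass[11pt, oneside, reqno]{amsart}
\usepackage{amssymb, mathrsfs, mathtools, bm, a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theor1}{Theorem 1}
\newtheorem*{theor2}{Theorem 2}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Faces and shellings of semi-toric limits]{Faces and shellings of semi-toric limits of Richardson varieties for all cluster seeds}
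\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every seed of the cluster structure on a flag variety gives a toric degeneration. Fujita showed that each Richardson variety then degenerates to a reduced union of toric strata. We determine which strata occur and how they meet, for every semisimple group and every seed. A seed carries an explicit bilinear form, and the smallest Richardson variety whose limit contains a given face of the Newton--Okounkov polytope is found by solving two nearest-point problems defined by this form. The rule extends the Demazure product of a pipe dream. We also prove that the faces in each limit form a shellable polytopal complex. Both results hold for all projected Richardson varieties in partial flag varieties.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Knutson--Miller \cite{KnM1, KnM2} proved three things about their degeneration of a matrix Schubert variety: the limit is reduced, its components are listed by reduced pipe dreams, and they form a shellable complex. Kogan--Miller \cite{KoM} related this degeneration to the Gelfand--Tsetlin polytope. The first of the three statements is now known in great generality. Morier-Genoud \cite{Mor} proved it for Richardson varieties and string polytopes. Fujita \cite{Fuj1} extended it to the toric degenerations that Fujita--Oya \cite{FO} attached to the seeds of a cluster algebra.

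Descriptions of the faces in the limit have been tied to particular coordinates. Fujita \cite{Fuj2} described opposite Schubert varieties in string polytopes by reduced subwords; see Ye \cite{Ye} for a version in Lusztig coordinates and Fujita--Nishiyama \cite{FN} for Schubert varieties in type $C$. For Gelfand--Tsetlin polytopes, Richardson varieties were studied by Kim \cite{Kim} and positroid varieties by Chang--Enugandla--Hlavinka \cite{CEH}. There are usually infinitely many seeds, however, and a general seed comes with no reduced word. In this paper we prove analogues of the second and third statements for all seeds.

We now state the results. Let $G$ be a simply-connected semisimple group over $\C$ with Weyl group $W$. Fix a nonzero dominant weight $\lambda$ and a seed $\s$. Let $\Delta$ be the corresponding Newton--Okounkov polytope, viewed as the slice $\deg = 1$ of a cone $C$ in a vector space $M_\R$. This space carries a weight map $\wt$ and a non-symmetric bilinear form $\omega$. Both are computed from the root system and the exchange matrices (Proposition \ref{p:form}). For a nonempty face $F$ of $\Delta$, let $V_F$ be its linear span, $T_F = C + V_F$ its tangent cone, and $N_F$ the cone of linear forms that are nonnegative on $C$ and zero on $F$. Define polyhedra
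\begin{equation}\label{eq:K}
\begin{aligned}
K_F^+ &\coloneqq \{x \in M_\R \mid \deg x = 1,\ -x \in T_F,\ \omega(\cdot, x) \in N_F\},\\
K_F^- &\coloneqq \{x \in M_\R \mid \deg x = 1,\ -x \in T_F,\ \omega(x, \cdot) \in N_F\}.
\end{aligned}
\end{equation}

\begin{theor1}[see Theorem \ref{t:faces}]
Let $\lambda$ be regular. The points of $\wt(K_F^+)$ and $\wt(K_F^-)$ nearest to the origin are extremal weights $w_F\lambda$ and $v_F\lambda$, where $w_F, v_F \in W$. The toric stratum of $F$ lies in the limit of the Richardson variety $X_w^v$ if and only if $v \leq v_F$ and $w_F \leq w$.
\end{theor1}

Theorem \ref{t:faces} also gives a linear criterion for $F$ to be an irreducible component. It covers singular $\lambda$ as well. In that case $\Delta$ gives a toric degeneration of a partial flag variety (see \cite{CKKP}), and we treat all its projected Richardson varieties.

\begin{theor2}[see Theorem \ref{t:shelling}]
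For every $\lambda$, every seed and every projected Richardson variety, the faces of $\Delta$ in the limit form a pure shellable polytopal complex. Each maximal face meets the earlier ones exactly in those of its facets that are visible from a certain point of its affine hull.
\end{theor2}

In particular, the limits are arithmetically Cohen--Macaulay. Shellability was previously proved for the different, Stanley--Reisner, degenerations of Knutson--Lam--Speyer \cite{KLS}. One might hope that our complexes are even subdivisions of convex polytopes, compatibly with the lattices. This is false already for $SL_5$ (Proposition \ref{p:notconvex}).

The proofs use the standard Poisson structure, whose torus orbits of symplectic leaves are the open projected Richardson varieties \cite{GY}. Extremal weight vectors give vector fields that vanish on a Richardson variety and have positive eigenvalues on its conormal space. We show that this positivity survives in the toric limit, where it produces a supporting hyperplane for each component.

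Section \ref{s:deg} recalls the degenerations and extends Fujita's theorem to projected Richardson varieties. Section \ref{s:form} constructs $\omega$ and the vector fields. Section \ref{s:vectors} passes to the limit. Section \ref{s:main} contains the proofs of Theorems 1 and 2, followed by examples.

\section{Cluster structures and semi-toric degenerations}\label{s:deg}

\subsection{Basic definitions on flag varieties}

Let $B = HU$ and $B^- = HU^-$ be opposite Borel subgroups of $G$. We write $\Phi^\pm$ for the positive and negative roots, $\alpha_i$, $h_i$, $\varpi_i$ for the simple roots, simple coroots and fundamental weights, and $\rho = \sum_i \varpi_i$. Let $P \supseteq P_+ \supseteq P_{++}$ be the sets of integral, dominant and regular dominant weights. Fix an invariant symmetric form on $\mathfrak{g}$ that induces a positive definite form $(\cdot,\cdot)$ on $P_\R$. For $\alpha \in \Phi^+$ choose root vectors $e_\alpha, f_\alpha$ with $(e_\alpha, f_\alpha) = 1$.

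Put
\[\widehat R \coloneqq \C[G/U] = \bigoplus_{\mu \in P_+} \widehat R_\mu, \qquad \widehat R_\mu = H^0(G/B, \mathcal{L}_\mu) = V(\mu)^*.\]
We say that a function has \emph{weight} $\gamma$ if $H$ acts on it by $-\gamma$. Let $p_{w\mu} \in \widehat R_\mu$ be the generalized minor of weight $w\mu$.

For $v \leq w$ let $X_w = \overline{BwB/B}$, $X^v = \overline{B^-vB/B}$ and $X_w^v = X_w \cap X^v$. The scheme $X_w^v$ is reduced and irreducible of dimension $\ell(w) - \ell(v)$. The ideals of these varieties in $\widehat R$ satisfy
\begin{equation}\label{eq:sum}
I(X_w^v)_\mu = I(X_w)_\mu + I(X^v)_\mu \quad \text{for } \mu \in P_{++},
\end{equation}
because sections of ample line bundles extend from $X_w \cup X^v$ to $G/B$; see \cite[Sections 1.2, 1.6, 2.3]{BK}.

Fix $\lambda \in P_+ \setminus \{0\}$. Let $P_\lambda \supseteq B$ be the corresponding parabolic subgroup, $\pi \colon G/B \to G/P_\lambda$ the projection, and $W^\lambda$ the set of minimal representatives for the cosets of the stabilizer of $\lambda$ in $W$. For $w \in W^\lambda$, the map $\pi$ identifies $BwB/B$ with $BwP_\lambda/P_\lambda$. The \emph{projected Richardson varieties} are
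\[Z = \Pi_w^v \coloneqq \pi(X_w^v) \qquad (w \in W^\lambda,\ v \in W,\ v \leq w).\]
Their open subsets $Z^\circ \coloneqq \pi(BwB/B \cap B^-vB/B)$ partition $G/P_\lambda$, and each $Z$ is a union of such strata \cite{GY, KLS}. The Schubert and opposite Schubert varieties of $G/P_\lambda$ are among them. For regular $\lambda$ they are just the Richardson varieties.

\subsection{Bases parametrized by lattice points}

The coordinate ring of $U_{w_0}^- = U^- \cap Bw_0B \subseteq G/B$ is an upper cluster algebra \cite{BFZ}; we follow the conventions of \cite{Fuj1}. A seed $\s$ consists of cluster variables $A_1, \ldots, A_N$, where $N = \ell(w_0)$, and an exchange matrix $\varepsilon$. Its rows $\varepsilon_k \in \Z^N$, indexed by the unfrozen $k$, are linearly independent. A reduced word ${\bm i} = (i_1, \ldots, i_N)$ for $w_0$ gives a seed $\s_{\bm i}$ with
\[A_k = p_{w_{\leq k}\varpi_{i_k}}/p_{\varpi_{i_k}}, \qquad w_{\leq k} = s_{i_1} \cdots s_{i_k},\]
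from which all seeds are obtained by mutations. For $y = (\mu, g) \in P \times \Z^N$ put $\chi^y = p_\mu \prod_j A_j^{g_j}$, where $p_\mu = \prod_i p_{\varpi_i}^{\langle \mu, h_i \rangle}$. We identify $\varepsilon_k$ with $(0, \varepsilon_k)$.

\begin{thm}[{\cite[Sections 5, 6]{Fuj1}, building on \cite{FO, KK, Lit, Mor, Qin}}]\label{t:input}
For each seed there is a strongly convex rational polyhedral cone $\mathscr{C} \subseteq P_\R \times \R^N$ with the following properties.
\begin{enumerate}
\item The lattice points $y$ of $\mathscr{C}$ index the dual canonical basis of $\widehat R$. After rescaling, its elements are Laurent polynomials $b_y = \chi^y + \sum_{y'} c_{y,y'}\chi^{y'}$, where each $y' - y$ is a nonempty sum of rows of $\varepsilon$.
\item Under a mutation, the indices change by a piecewise-linear bijection that commutes with positive scalars.
\item For $Y = X_w$ or $Y = X^v$, there is a union $\mathscr{C}(Y)$ of faces of $\mathscr{C}$ such that $I(Y)$ is spanned by the $b_y$ with $y \notin \mathscr{C}(Y)$.
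\item If $\s = \s_{\bm i}$ and ${\bm i}$ begins with a reduced word for $w$, then $\mathscr{C}(X_w)$ is a single face.
\end{enumerate}
\end{thm}

The face in (4) is given by the vanishing of the last $N - \ell(w)$ string coordinates; see \cite[Section 1]{Lit} and \cite[Proposition 6.4]{Fuj1}. Choose an integral linear form $\xi$ with $\xi(\varepsilon_k) > 0$ for all unfrozen $k$. By (1),
\begin{equation}\label{eq:product}
b_y b_{y'} \in b_{y+y'} + \operatorname{span}\{b_z \mid \xi(z) > \xi(y+y')\}.
\end{equation}

Fujita passes from (3) to Richardson varieties by \eqref{eq:sum}. That equality can fail for singular weights, for instance for $G = SL_3$, $\mu = \varpi_1$, $v = s_2$, $w = s_2s_1$. We therefore need a further argument.

\begin{prop}\label{p:semitoric}
Theorem \ref{t:input} {\rm (3)} holds for $Y = X_w^v$, for all $v \leq w$.
\end{prop}

\begin{proof}
Let $\Gamma$ be the set of lattice points $y \in \mathscr{C}$ with $b_y \notin I(X_w^v)$. First take a seed as in Theorem \ref{t:input} (4). The extremal vector $p_{w\rho}$ is a multiple of some $b_q$ with $q \in \mathscr{C}(X_w)$. Kimura \cite[Section 6]{Kimu} proved that, modulo $I(X_w)$, multiplication by $p_{w\rho}$ sends dual canonical basis elements to multiples of dual canonical basis elements. Since $\mathscr{C}(X_w)$ is convex, \eqref{eq:product} gives
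\[b_q^k\, b_y \equiv b_{y+kq} \pmod{I(X_w)}\]
for all lattice points $y \in \mathscr{C}(X_w)$ and all $k \geq 1$. The section $b_q$ is nonzero on the irreducible variety $X_w^v$, and $b_{y+kq}$ has regular degree. By \eqref{eq:sum}, for any fixed $k \geq 1$,
\[y \in \Gamma \iff y \in \mathscr{C}(X_w) \text{ and } y + kq \in \mathscr{C}(X^v).\]
Hence $\Gamma$ is stable under multiplication by positive integers. Multiplying by $b_q$ also shows that the $b_y$ with $y \in \Gamma$ are linearly independent modulo $I(X_w^v)$, so this ideal is spanned by the other $b_y$.

By Theorem \ref{t:input} (2), both conclusions hold in every seed. By \eqref{eq:product}, the complement of $\Gamma$ is a semigroup ideal. It is a radical one, so $\Gamma$ is the set of lattice points in a union of faces (see \cite[Lemma 3.6]{Mor}).
\end{proof}

\subsection{Semi-toric degenerations of projected Richardson varieties}

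From now on we fix a seed. Let $R = \bigoplus_{k \geq 0} \widehat R_{k\lambda}$, the homogeneous coordinate ring of $G/P_\lambda$. Let $M = \Z \times \Z^N$, with basis $\e_0, \ldots, \e_N$ and first coordinate $\deg$, embedded in $P \times \Z^N$ by $(k, g) \mapsto (k\lambda, g)$. Put $C = \mathscr{C} \cap M_\R$, and for $Z = \Pi_w^v$ put $C(Z) = \mathscr{C}(X_w^v) \cap M_\R$ and $I(Z) = I(X_w^v) \cap R$. The slices $\deg = 1$ of $C$ and $C(Z)$ are denoted by $\Delta$ and $\Delta(Z)$. Thus $\Delta$ is the polytope $\Delta_{\s}(\lambda)$ of \cite{Fuj1}.

We use the same letter for a face of $\Delta$ and the cone over it; its dimension is always taken in $\Delta$. For $y \in C$ put $T_y = C + \R y$. This equals $T_F$ if $y$ is in the relative interior of $F$, and then $T_y \cap (-T_y) = V_F$. Let $\cE(Z)$ be the set of maximal faces of $C(Z)$, and $\cE_y(Z)$ the subset of those containing $y$.

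Put $\tilde b_y = t^{-\xi(y)} b_y$ and form the Rees algebra, as in \cite{And}:
\begin{equation}\label{eq:Rees}
\cR \coloneqq \bigoplus_{y \in C \cap M} \C[t]\,\tilde b_y = R[t^{\pm 1}] \cap \C[t][t^{-\xi(x)}\chi^x \mid x \in M].
\end{equation}
The equality holds because $\tilde b_y \equiv t^{-\xi(y)}\chi^y$ modulo $t$ in the last ring. It shows that $\cR$ is a normal domain. Moreover $\cR/t\cR = \C[C \cap M]$; we write $\bar\chi^y$ for the class of $\tilde b_y$. By \eqref{eq:product} and descending induction on $\xi$ in each degree, $\cR$ is finitely generated.

Let $\mathcal{I}(Z) = I(Z)[t^{\pm1}] \cap \cR$. This prime ideal is spanned over $\C[t]$ by the $\tilde b_y$ with $y \notin C(Z)$. So $\operatorname{Proj}(\cR/\mathcal{I}(Z))$ is a flat degeneration of $Z$ to the reduced union of the toric varieties of the faces $E \in \cE(Z)$. By the principal ideal theorem, all these faces have dimension $\dim Z$.

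\begin{lem}\label{l:smallest}
For each nonzero $y \in C$ there is a smallest projected Richardson variety $Z_y$ with $y \in C(Z_y)$.
\end{lem}

\begin{proof}
We may assume that $y \in M$. If $y \in C(Z) \cap C(Z')$, then no power of $b_y$ lies in $I(Z) + I(Z')$, by \eqref{eq:product}. So $b_y$ is nonzero on some irreducible component $Z''$ of $Z \cap Z'$. This component is a projected Richardson variety, and $y \in C(Z'')$.
\end{proof}

For $y$ in the relative interior of a face $F$, we write $Z_y = \Pi_{w_F}^{v_F}$ with $w_F \in W^\lambda$. Our first goal is to compute $v_F$ and $w_F$.

Let $U_y \subseteq G/P_\lambda$ be the complement of the union of all projected Richardson varieties that do not contain $Z_y$. If $y \in M$, then $b_y$ vanishes outside $U_y$. If $y'$ is in the relative interior of a face containing $y$, then $U_{y'} \subseteq U_y$.

\section{Bilinear forms arising from cluster structures}\label{s:form}

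\subsection{The bilinear form of a seed}

Define a biderivation of $\C(G/U)$ by
\[\Omega(\sigma, \sigma') \coloneqq \sum_{\alpha \in \Phi^+} (f_\alpha \sigma)(e_\alpha \sigma').\]
Let $\sigma \in \widehat R_\mu$ and $\sigma' \in \widehat R_{\mu'}$ have weights $\gamma$ and $\gamma'$. Applying the Casimir operator to $\sigma\sigma'$ gives
\begin{equation}\label{eq:Casimir}
\Theta(\sigma, \sigma') \coloneqq \Omega(\sigma, \sigma') + \Omega(\sigma', \sigma) = \big((\mu, \mu') - (\gamma, \gamma')\big)\sigma\sigma'.
\end{equation}
So $\Theta$ is a sum of products of vector fields coming from the action of $H \times H$ on $G/U$. The skew-symmetric part of $\Omega$ is, up to a scalar, the standard Poisson bracket. The next proposition is a form of the known compatibility of this bracket with clusters \cite{BZ, GSV}.

\begin{prop}\label{p:form}
There are a linear map $\wt \colon M_\R \to P_\R$ and a bilinear form $\omega$ on $M_\R$ such that $\chi^x$ has weight $\wt x$ and $\Omega(\chi^x, \chi^y) = \omega(x, y)\chi^{x+y}$ for all $x, y \in M$. They are determined by the identity
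\begin{equation}\label{eq:sym}
\omega(x, y) + \omega(y, x) = (\lambda, \lambda)\deg x \deg y - (\wt x, \wt y)
\end{equation}
and the following rules.
\begin{enumerate}
\item For $\s_{\bm i}$ we have $\wt \e_0 = \lambda$ and $\omega(\e_0, \cdot) = 0$, and for $1 \leq k \leq l \leq N$,
\[\wt \e_k = w_{\leq k}\varpi_{i_k} - \varpi_{i_k}, \qquad \omega(\e_k, \e_l) = (\wt \e_k, \varpi_{i_l}).\]
\item Mutation at $k$ replaces $\wt$ and $\omega$ by their pullbacks under the linear map that fixes $\e_j$ for $j \neq k$ and sends $\e_k$ to $m \coloneqq -\e_k + \sum_j \max(-\varepsilon_{k,j}, 0)\e_j$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $\ell(uu') = \ell(u) + \ell(u')$. If $f_\alpha p_{u\mu} \neq 0$, then $u^{-1}\alpha < 0$. Hence $(uu')^{-1}\alpha < 0$ and $e_\alpha p_{uu'\mu'} = 0$. Therefore $\Omega(p_{u\mu}, p_{uu'\mu'}) = 0$. Together with \eqref{eq:Casimir}, this proves the assertions for $\s_{\bm i}$.

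Assume them for one seed. The new cluster variable after mutation at $k$ is $A_k' = \chi^m(1 + \chi^{\varepsilon_k})$. Let $\partial$ be either an element of $\operatorname{Lie}(H)$ or the derivation $\chi^{-\e_j}\Omega(\cdot, \chi^{\e_j})$ with $j \neq k$. Then $\partial\chi^x = l(x)\chi^x$ for a linear form $l$, so
\[\frac{\partial A_k'}{A_k'} = l(m) + l(\varepsilon_k)\frac{\chi^{\varepsilon_k}}{1 + \chi^{\varepsilon_k}}.\]
The left side is a Laurent polynomial in the new seed and $p_\lambda$, since $\mathfrak{g}$ preserves $\C[U_{w_0}^-][p_\lambda^{\pm1}]$. As $\chi^{\varepsilon_k}$ is a nonconstant monomial in the new seed, $l(\varepsilon_k) = 0$. This gives the weight of $A_k'$ and the values $\Omega(A_k', \chi^{\e_j})$. The remaining values follow from \eqref{eq:Casimir}.
\end{proof}

Extend $\Omega$ bilinearly over $\C(t)$. By \eqref{eq:Rees} it preserves $\cR$, and on $\cR/t\cR$ it is given by $\Omega(\bar\chi^x, \bar\chi^y) = \omega(x, y)\bar\chi^{x+y}$.

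\subsection{Vector fields vanishing on Richardson varieties}

\begin{defi}\label{d:datum}
A quadruple $(v, w, \mu, \mu')$ is \emph{admissible} if it is of one of the following types:
\begin{enumerate}
\item[(a)] $(v, w_0, \lambda, 0)$ with $v \in W^\lambda$;
\item[(b)] $(e, w, 0, \lambda)$ with $w$ the longest element of its coset;
\item[(c)] $(v, w, \rho, \rho)$ with $w \in W^\lambda$ and $v \leq w$.
\end{enumerate}
We attach to it the projected Richardson variety $Z = \pi(X_w^v)$, the element $\psi = p_{v\mu}/p_{w\mu'}$, and the linear forms
\[\eta(y) \coloneqq (\mu', \lambda)\deg y - (w\mu', \wt y), \qquad \phi_z(y) \coloneqq \omega(z, y) + \eta(y) \quad (z \in M_\R).\]
\end{defi}

In each case $\psi$ descends to a nowhere vanishing section on $Z^\circ$, of degree $1$, $-1$, $0$ respectively. Also
\begin{equation}\label{eq:positive}
-(v\mu, \alpha) > 0 \ \text{ for } \alpha \in \Phi^+ \cap v\Phi^-, \qquad (w\mu', \alpha) > 0 \ \text{ for } \alpha \in \Phi^+ \cap w\Phi^+.
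\end{equation}
If $\deg z = \deg z' = \deg\psi$, then \eqref{eq:sym} gives
\begin{equation}\label{eq:phi}
\phi_z(z') + \phi_{z'}(z) = (\mu, \mu) - (w\mu' + \wt z,\ w\mu' + \wt z').
\end{equation}
Let $\partial_\eta = p_{w\mu'}^{-1}\Theta(p_{w\mu'}, \cdot)$. This derivation satisfies $\partial_\eta b_y = \eta(y)b_y$.

\begin{lem}\label{l:field}
Fix an admissible quadruple. Let $(\cO_Z, \fn_Z)$ be the localization of $R \otimes \C(t)$ at the prime generated by $I(Z)$, and let $h \in \cO_Z$ be any element with residue class $\psi$. Then
\[D \coloneqq h^{-1}\Omega(h, \cdot) + \partial_\eta\]
maps $\cO_Z$ into $\fn_Z$. For each $n$ there is a nonzero real polynomial $q_n$, all of whose roots are positive real numbers, with $q_n(D)\fn_Z \subseteq \fn_Z^n$.
\end{lem}

\begin{proof}
We work over $\C(t)$. Let $(\cO', \fn)$ be the local ring of $G/U$ at the generic point of the preimage of $X_w^v$. Then $\fn = \fn^v + \fn_w$, where the summands are generated by $I(X^v)$ and $I(X_w)$. Write $p = p_{v\mu}$ and $p' = p_{w\mu'}$. Each $f_\alpha$ maps $\fn^v$ and $p$ into $\fn^v$, and each $e_\alpha$ maps $\fn_w$ and $p'$ into $\fn_w$. Hence
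\begin{equation}\label{eq:cross}
\Omega(\fn^v + \C p,\ \fn_w + \C p') \subseteq \fn^2.
\end{equation}
Both ideals are stable under the vector fields of $H \times H$. By \eqref{eq:Casimir}, $\Omega(\fn, \cO')$ and $\Omega(\cO', \fn)$ therefore lie in $\fn$, and $\Omega$ induces a skew-symmetric product on $\fn/\fn^2$ that is bilinear over $\cO'/\fn$.

Write $h = (p/p')(1 + a + a')$ with $a \in \fn^v$ and $a' \in \fn_w$. Then
\[D = \frac{\Omega(p, \cdot)}{p} + \frac{\Omega(\cdot, p')}{p'} + \frac{\Omega(a + a', \cdot)}{1 + a + a'}.\]
So $D\cO' \subseteq \fn$, and $D$ acts linearly on $\fn/\fn^2$. By \eqref{eq:cross} and skew-symmetry, it acts on the image of $\fn^v$ as $p^{-1}\Omega(p, \cdot) + \Omega(a, \cdot)$, and on the image of $\fn_w$ as $p'^{-1}\Omega(\cdot, p') - \Omega(\cdot, a')$.

Consider the first operator. The chart $vU^-B/B \simeq (U^- \cap vU^-v^{-1}) \times (U \cap vU^-v^{-1})$ has coordinates $\zeta_\beta$ of weight $\beta$, for $\beta \in v\Phi^-$. The ideal $J$ of $X^v$ in this chart is generated by the $\zeta_\beta$ with $\beta > 0$. Modulo $J^2$, an element of $J$ of weight $\gamma$ is a sum $\sum_{\beta > 0} c_\beta\zeta_\beta$, where $c_\beta$ is a polynomial of weight $\gamma - \beta$ in the coordinates of negative weight. So only $\beta \geq \gamma$ occur, and $c_\gamma$ is constant.

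For $\alpha, \gamma \in \Phi^+ \cap v\Phi^-$, the element $\Omega(\zeta_\gamma, \zeta_\alpha) \in J$ has weight $\alpha + \gamma$. Hence $\Omega(a, \cdot)$ is strictly triangular on the generators $\zeta_\alpha$, ordered by height. The element
\[p^{-1}\Omega(p, \zeta_\alpha) = \sum_{\beta > 0} (f_\beta p/p)\, e_\beta\zeta_\alpha \in J\]
has weight $\alpha$, so $p^{-1}\Omega(p, \cdot)$ is triangular. Its diagonal entry is read off from the linear part at the point $vB$, to which only $\beta = \alpha$ contributes. The entry is thus the value at $vB$ of $e_\alpha(f_\alpha p/p)$. Since $e_\alpha p = 0$, it equals $[e_\alpha, f_\alpha]p/p = -(v\mu, \alpha)$.

Exchanging $B$ and $B^-$, the second operator is triangular with diagonal entries $(w\mu', \alpha)$ for $\alpha \in \Phi^+ \cap w\Phi^+$. By \eqref{eq:positive}, all eigenvalues of $D$ on $\fn/\fn^2$ are positive real numbers.

The map $G/U \to \operatorname{Spec} R \setminus \{0\}$ is smooth, so $\fn_Z/\fn_Z^2$ embeds in $\fn/\fn^2$. As $D$ preserves $\cO_Z$, we get $D\cO_Z \subseteq \fn_Z$, with positive eigenvalues on $\fn_Z/\fn_Z^2$. The eigenvalues on $\fn_Z^j/\fn_Z^{j+1}$ are sums of $j$ of these. Take for $q_n$ the product of the characteristic polynomials for $1 \leq j < n$.
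\end{proof}

\section{Lattice vectors attached to irreducible components}\label{s:vectors}

Let $Z$ be a projected Richardson variety. By a \emph{unit of $Z$} we mean a nowhere vanishing section on $Z^\circ$ of an integral power of $\mathcal{L}_\lambda$ that is a weight vector. We first show that a unit becomes a monomial on each component of the limit.

\begin{lem}\label{l:vectors}
A unit $\psi$ of $Z$ determines vectors $z_E(\psi) \in V_E \cap M$ for $E \in \cE(Z)$, of the same degree and weight as $\psi$, with $z_E(\psi^{-1}) = -z_E(\psi)$ and with the following properties. Let $0 \neq y \in C(Z)$, suppose that $\psi$ is regular on $Z \cap U_y$, and let $E$ minimize $\xi(z_E(\psi))$ on $\cE_y(Z)$.
\begin{enumerate}
\item We have $z_E(\psi) \in T_y$.
\item Suppose that $-z_E(\psi) \in T_y$ as well. Let $Z'$ be a projected Richardson variety with $Z_y \subseteq Z' \subseteq Z$ such that $\psi|_{Z'}$ is a unit of $Z'$, for example $Z' = Z$. Then $z_{E'}(\psi|_{Z'}) = z_E(\psi)$ for all $E' \in \cE_y(Z')$.
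\end{enumerate}
\end{lem}

\begin{proof}
We may take $y \in M$. Put $\cA_y = (\cR/\mathcal{I}(Z))[\tilde b_y^{-1}]$. The ring $\cA_y/t\cA_y$ is reduced, and its irreducible components have coordinate rings $\C[(E + \R y) \cap M]$ for $E \in \cE_y(Z)$. So each $E$ defines a discrete valuation $\ord_E$, independent of $y$, with uniformizer $t$. Reducedness also shows that an element of $\cA_y[t^{-1}]$ lies in $\cA_y$ if and only if $\ord_E \geq 0$ on it for all $E \in \cE_y(Z)$. If $\psi$ is regular on $Z \cap U_y$, then $\psi \in \cA_y[t^{-1}]$, because $b_y$ vanishes outside $U_y$.

First let $y$ be in the relative interior of $E \in \cE(Z)$. Then $Z_y = Z$ for dimension reasons, so $Z \cap U_y = Z^\circ$. With $m_E = \ord_E\psi$, the element $t^{-m_E}\psi$ is invertible in $\cA_y$. Its class is an invertible element of $\C[V_E \cap M]$, hence a nonzero multiple of a monomial $\bar\chi^{z_E}$. This defines $z_E = z_E(\psi)$. The ring $\cA_y$ is graded by degree, by weight and by the exponent of $t$. Comparing these gradings shows that $z_E$ has the degree and weight of $\psi$, and that $\xi(z_E) = m_E$.

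Now let $y$ and $E$ be as in the statement. By minimality $t^{-m_E}\psi \in \cA_y$. Its image in $\C[(E + \R y) \cap M]$ is a nonzero multiple of $\bar\chi^{z_E}$, which proves (1).

Let $F$ be the face with $y$ in its relative interior. In case (2) we have $z_E \in V_F$. So the image of $t^{-m_E}\psi$ in the quotient $\C[V_F \cap M]$ of $\cA_y$ is still a nonzero multiple of $\bar\chi^{z_E}$. This quotient map factors through the ring $\cA_y$ of $Z'$, and then through $\C[(E' + \R y) \cap M]$. The image in the latter ring is therefore nonzero, so it is a multiple of the monomial with exponent $z_{E'}(\psi|_{Z'})$. Hence this exponent is $z_E$.
\end{proof}

In the rest of this section we fix an admissible quadruple, with $Z$, $\psi$, $\phi_z$ as in Definition \ref{d:datum}. We abbreviate $z_E = z_E(\psi)$ and $\phi_E = \phi_{z_E}$. The next proposition is the key step.

\begin{prop}\label{p:support}
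For $E \in \cE(Z)$, the form $\phi_E$ is nonnegative on $C$, and its zero set in $C$ is $E$. In particular, $z_E$ determines $E$.
\end{prop}

\begin{proof}
Let $(\cO, \fm)$ be the localization of $\cR$ at the prime generated by $t$ and the $\tilde b_y$ with $y \notin E$. Put $\fp = \mathcal{I}(Z)\cO$. Then $\cO/\fp$ is the valuation ring of $\ord_E$, we have $\fm = \fp + t\cO$, and $\cO_\fp = \cO_Z$.

Choose a lattice point $y_0 \in E$ with $y_0 + z_E \in E$. For some $c \in \C^\times$, the elements $t^{-m_E}\psi$ and $c\,\tilde b_{y_0+z_E}/\tilde b_{y_0}$ of $\cO/\fp$ agree modulo $t$. So $t^{-m_E}\psi$ has a lift $h \in \cO^\times$ whose class in $\cO/t\cO$ is $c\bar\chi^{z_E}$. The derivation $D = h^{-1}\Omega(h, \cdot) + \partial_\eta$ preserves $\cO$, kills $t$, and satisfies
\begin{equation}\label{eq:eigen}
D\tilde b_y \equiv \phi_E(y)\,\tilde b_y \pmod{t\cO} \qquad (y \in C \cap M).
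\end{equation}
Replacing $h$ by $t^{m_E}h$ does not change $D$. So Lemma \ref{l:field} gives $D\cO \subseteq \fp$ and $q_n(D)\fp \subseteq \fp^{(n)}$, where $\fp^{(n)}$ is the symbolic power.

If $y \in E \cap M$, then $\tilde b_y$ is invertible in $\cO$, and \eqref{eq:eigen} forces $\phi_E(y) = 0$.

Let $y \in (C \setminus E) \cap M$. Then $\tilde b_y \in \fm$ has nonzero class in $\cO/t\cO$. By Krull's intersection theorem, $\tilde b_y \notin \fm^k + t\cO$ for some $k$. The ring $\cO$ is normal and essentially of finite type over $\C$, so its completion is a domain. In such a ring the symbolic powers of a prime tend to zero in the $\fm$-adic topology, by Chevalley's lemma \cite[Chapter VIII, \S\S 5, 13]{ZS}. Choose $n$ with $\fp^{(n)} \subseteq \fm^k$. Then $q_n(D)\fm \subseteq \fm^k + t\cO$, and \eqref{eq:eigen} gives $q_n(\phi_E(y)) = 0$. Hence $\phi_E(y) > 0$. As $C$ is a rational cone, the proposition follows.
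\end{proof}

\begin{prop}\label{p:unique}
Let $0 \neq y \in C(Z)$ and $\kappa \in \{\pm1\}$, and suppose that $\psi^\kappa$ is regular on $Z \cap U_y$. Then exactly one $E \in \cE_y(Z)$ satisfies $\kappa z_E \in T_y$. It is the unique minimizer of $\xi(\kappa z_E)$ on $\cE_y(Z)$.
\end{prop}

\begin{proof}
Every minimizer satisfies $\kappa z_E \in T_y$ by Lemma \ref{l:vectors} (1), so it suffices to prove uniqueness. We first claim that, for any nonzero $y' \in C(Z)$,
\begin{equation}\label{eq:pair}
E, E' \in \cE_{y'}(Z),\quad \kappa z_E, \kappa z_{E'} \in T_{y'} \quad\Longrightarrow\quad z_E, z_{E'} \in V_{E \cap E'}.
\end{equation}
Indeed, $\phi_E$ and $\phi_{E'}$ are nonnegative on $T_{y'}$. So $\kappa\phi_E(z_{E'})$ and $\kappa\phi_{E'}(z_E)$ are nonnegative. Their sum is zero by \eqref{eq:phi}, since both vectors have weight $v\mu - w\mu'$. Hence both numbers vanish. For small $\delta > 0$, the point $y' + \delta\kappa z_E$ of $C$ is then a zero of $\phi_E$ and $\phi_{E'}$, so it lies in $E \cap E'$. The same holds for $z_{E'}$, and the claim follows.

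Suppose that two distinct faces $E, E' \in \cE_y(Z)$ satisfy the condition. Among the maximal faces $E'' \neq E$ containing $E \cap E'$, choose one for which $F = E \cap E''$ has the largest dimension. Then $z_E \in V_F$ by \eqref{eq:pair}. Take $y'$ in the relative interior of $F$. The section $\psi^\kappa$ is regular on $Z \cap U_{y'}$, so a minimizer $E_0$ on $\cE_{y'}(Z)$ has $\kappa z_{E_0} \in T_{y'}$. If $E_0 \neq E$, then $E \cap E_0 = F$ by the choice of $F$, and \eqref{eq:pair} gives $z_{E_0} \in V_F$. This also holds if $E_0 = E$. Lemma \ref{l:vectors} (2) now gives $z_E = z_{E''}$, contradicting Proposition \ref{p:support}.
\end{proof}

We restate type (b) in terms of $p_{w\lambda} = \psi^{-1}$. For a maximal face $\widetilde E$ of $C(\pi(X_w))$ put $x_{\widetilde E} = z_{\widetilde E}(p_{w\lambda})$. This vector has degree $1$ and weight $w\lambda$, so \eqref{eq:sym} gives $\phi_{\widetilde E} = \omega(\cdot, x_{\widetilde E})$. Thus
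\begin{equation}\label{eq:typeb}
\omega(\cdot, x_{\widetilde E}) \text{ is nonnegative on } C, \text{ with zero set } \widetilde E.
\end{equation}

\section{Main results}\label{s:main}

Recall the polyhedra $K_F^\pm$ from \eqref{eq:K}. For $w \in W^\lambda$ put $\eta_w(y) = (\rho, \lambda)\deg y - (w\rho, \wt y)$ and
\[L_F(w) \coloneqq \{u \in M_\R \mid \deg u = 0,\ -u \in T_F,\ \omega(u, \cdot) + \eta_w \in N_F\}.\]
By Lemma \ref{l:smallest}, $F \subseteq \Delta(Z)$ if and only if $\Pi_{w_F}^{v_F} \subseteq Z$. The following theorem therefore determines all the limits.

\begin{thm}\label{t:faces}
For any seed and any nonzero $\lambda \in P_+$, let $F$ be a nonempty face of $\Delta$.
\begin{enumerate}
\item The point of $\wt(K_F^+)$ nearest to the origin is $w_F\lambda$. The point of $\wt(K_F^-)$ nearest to the origin is $v_F\lambda$.
\item The point of $w_F\rho + \wt(L_F(w_F))$ nearest to the origin is $v_F\rho$.
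\item Let $w \in W^\lambda$ and $v \leq w$. Then $F$ gives an irreducible component of the limit of $\Pi_w^v$ if and only if $\dim F = \ell(w) - \ell(v)$ and there are $x, u \in V_F$ with
\begin{align*}
\deg x &= 1, & \wt x &= w\lambda, & \omega(\cdot, x) &\in N_F,\\
\deg u &= 0, & \wt u &= v\rho - w\rho, & \omega(u, \cdot) + \eta_w &\in N_F.
\end{align*}
\end{enumerate}
\end{thm}

Part (1) always determines $w_F$, and it determines $v_F$ when $\lambda$ is regular. This gives Theorem 1. Part (2) determines $v_F$ in general.

For $Z = \Pi_w^v$ with $w \in W^\lambda$, and for $E \in \cE(Z)$, put
\[x_E \coloneqq z_E(p_{w\lambda}), \qquad u_E \coloneqq z_E(p_{v\rho}/p_{w\rho}).\]
A \emph{shelling} of a pure polytopal complex is an ordering of its maximal faces in which each face after the first meets the union of the earlier ones in a nonempty initial segment of a shelling of its own boundary \cite[Definition 8.1]{Zie}. A facet of a polytope is \emph{visible} from a point of the affine hull if the point violates the inequality of that facet.

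\begin{thm}\label{t:shelling}
For any seed and any nonzero $\lambda \in P_+$, let $Z$ be a projected Richardson variety. Order $\cE(Z)$ lexicographically by $(\xi(x_E), \xi(u_E))$, breaking ties arbitrarily. This is a shelling of $\Delta(Z)$. For small $\epsilon > 0$, each $E$ meets the union of the earlier faces in the union of its facets visible from $x_E + \epsilon u_E$.
\end{thm}

Both proofs use the following comparison with the Schubert variety.

\begin{lem}\label{l:compare}
Each $E \in \cE(\Pi_w^v)$ lies in some $\widetilde E \in \cE(\pi(X_w))$ with $x_{\widetilde E} = x_E$.
\end{lem}

\begin{proof}
Take $y$ in the relative interior of $E$, and let $\widetilde E$ minimize $\xi(x_{\widetilde E})$ on $\cE_y(\pi(X_w))$. Since $p_{w\lambda}$ is regular everywhere, $x_{\widetilde E} \in T_y$. As $u_E \in V_E \subseteq V_{\widetilde E}$, we have $\omega(u_E, x_{\widetilde E}) = 0$ by \eqref{eq:typeb}. Also $\eta_w(x_{\widetilde E}) = 0$. Proposition \ref{p:support} for type (c) now shows that $y + \delta x_{\widetilde E} \in E$ for small $\delta > 0$. So $x_{\widetilde E} \in V_E$, and Lemma \ref{l:vectors} (2) gives $x_E = x_{\widetilde E}$.
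\end{proof}

\begin{proof}[Proof of Theorem \ref{t:faces}]
Take $y$ in the relative interior of $F$. If a set contains $\gamma_0$, and all its points $\gamma$ satisfy $(\gamma, \gamma_0) \geq (\gamma_0, \gamma_0)$, then $\gamma_0$ is its unique point nearest to the origin. We verify this condition by the usual monotonicity argument for linear complementarity problems (cf.\ \cite{CPS}).

(1) Let $Z = \pi(X_{w_F})$. It contains $Z_y$, and no smaller Schubert variety does. So $Z \cap U_y$ lies in the open Schubert cell, where $p_{w_F\lambda}^{-1}$ is regular. By Lemma \ref{l:vectors} (1), some $\widetilde E \in \cE_y(Z)$ has $-x_{\widetilde E} \in T_y$. By \eqref{eq:typeb}, the vector $x_0 = x_{\widetilde E}$ belongs to $K_F^+$, and its weight is $w_F\lambda$. For any $x \in K_F^+$, the definition of $K_F^+$ gives $\omega(x, x_0) \leq 0$ and $\omega(x_0, x) \leq 0$. By \eqref{eq:sym},
\[(\wt x, w_F\lambda) \geq (\lambda, \lambda).\]
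This proves the first assertion. The second follows in the same way from type (a), with $Z = \pi(X^{v_F})$.

(2) Use type (c) with $Z = Z_y$. Then $Z \cap U_y = Z^\circ$, so some $E \in \cE_y(Z)$ has $-u_E \in T_y$. By Proposition \ref{p:support} we have $u_E \in L_F(w_F)$, and $w_F\rho + \wt u_E = v_F\rho$. For any $u \in L_F(w_F)$, both $\phi_u(u_E)$ and $\phi_{u_E}(u)$ are nonpositive. So \eqref{eq:phi} gives $(w_F\rho + \wt u, v_F\rho) \geq (\rho, \rho)$.

(3) If $F \in \cE(\Pi_w^v)$, then $F$ has the stated dimension. The vectors $x_F$ and $u_F$ satisfy the conditions by Lemma \ref{l:compare}, \eqref{eq:typeb} and Proposition \ref{p:support}.

Conversely, suppose that $x$ and $u$ exist. Then $x \in K_F^+$, and its weight has the same length as $\lambda$. So $w_F = w$ by (1). Likewise $u \in L_F(w)$, and $v_F = v$ by (2). Thus $F \subseteq \Delta(\Pi_w^v)$, and $F$ is maximal because of its dimension.
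\end{proof}

\begin{proof}[Proof of Theorem \ref{t:shelling}]
Write $Z = \Pi_w^v$ with $w \in W^\lambda$, and put $a_E = x_E + \epsilon u_E$. There are finitely many faces, so we can take $\epsilon$ so small that no relation $a_E \in T_y$ or $a_E \in E$ changes when $\epsilon$ decreases. Fix $y \in \Delta(Z)$. We claim that for $E \in \cE_y(Z)$,
\begin{equation}\label{eq:first}
a_E \in T_y \iff E \text{ is the first element of } \cE_y(Z).
\end{equation}

Apply Proposition \ref{p:unique} to type (b) with $\kappa = -1$. It gives a unique $\widetilde E \in \cE_y(\pi(X_w))$ with $x_{\widetilde E} \in T_y$. Put $x = x_{\widetilde E}$. Choose $\delta > 0$ with $y + 2\delta x \in C$, and let $y' = y + \delta x \in \widetilde E$. Every face containing $y'$ contains $y$, and $T_{y'} = T_y + \R x$. For $E \in \cE_y(Z)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $E$ minimizes $\xi(x_E)$ on $\cE_y(Z)$;
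\item[(ii)] $x_E \in T_y$;
\item[(iii)] $x_E = x$;
\item[(iv)] $y' \in E$.
\end{enumerate}
Indeed, (i) implies (ii) by Lemma \ref{l:vectors} (1). Next, (ii) implies (iii) by Lemma \ref{l:compare} and the uniqueness of $\widetilde E$. So the minimum in (i) is $\xi(x)$, and (iii) implies (i). If (iii) holds, then $y' \in C \cap V_E = E$. Finally, $\pm x \in T_{y'}$, so $\widetilde E$ is also the minimizer at $y'$ by Proposition \ref{p:unique}. Lemma \ref{l:vectors} (2) at $y'$ then shows that (iv) implies (iii).

Let $F'$ be the face with $y'$ in its relative interior. By \eqref{eq:typeb} we have $x \in K_{F'}^+$, so $w_{F'} = w$ by Theorem \ref{t:faces} (1). Hence $Z \cap U_{y'}$ lies in $BwP_\lambda/P_\lambda \simeq BwB/B$, where $p_{v\rho}/p_{w\rho}$ is regular. By Proposition \ref{p:unique} for type (c), exactly one $E_0 \in \cE_{y'}(Z)$ has $u_{E_0} \in T_{y'}$, and it is the unique minimizer of $\xi(u_E)$ on $\cE_{y'}(Z)$. Since (i) and (iv) are equivalent, $E_0$ is the first element of $\cE_y(Z)$.

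As $T_y$ is polyhedral and $\epsilon$ is small, $a_E \in T_y$ holds if and only if $x_E \in T_y$ and $u_E \in T_y + \R x_E$. By the above, this means $E = E_0$. We have proved \eqref{eq:first}.

The point $a_E$ lies in the affine hull of the polytope $E$. For $y \in E$, we have $a_E \notin T_y$ exactly when $y$ lies on a facet of $E$ visible from $a_E$. So \eqref{eq:first} proves the last assertion of the theorem.

Moving $a_E$ slightly towards the interior of $E$, and then into general position, does not change the set of visible facets. By Bruggesser--Mani \cite{BM} (see \cite[Theorem 8.12]{Zie}), these facets form an initial segment of a shelling of the boundary of $E$.

It remains to see that only the first face has no visible facet. If $E$ has none, then $a_E \in E$ for all small $\epsilon$, and hence $x_E \in E$. Extremal weight spaces are one-dimensional, so $x_E$ is the unique lattice point $y$ of $\Delta$ of weight $w\lambda$. By \eqref{eq:first}, $E$ is the first element of $\cE_y(Z)$. So there is only one such $E$.
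\end{proof}

\begin{cor}\label{c:CM}
The set $C(Z)$ is the disjoint union of the half-open cones $\{y \in E \mid a_E \in T_y\}$ for $E \in \cE(Z)$. The homogeneous coordinate ring of the limit of $Z$ is Cohen--Macaulay.
\end{cor}

\begin{proof}
The first assertion was shown in the proof above; the origin belongs to the first cone only. For the second we use a standard argument (cf.\ \cite{Sta}). The shelling filters the ring, and the subquotients are the ideals of $\C[E \cap M]$ spanned by the half-open cones. Take $\epsilon$ rational. For small rational $\delta > 0$, the lattice points of a half-open cone are the $y \in M$ with $y + \delta a_E \in E$. So the subquotient is a direct summand of the finite $\C[E \cap M]$-module $\C[E \cap \frac1n M]$ for a suitable $n$. By Hochster's theorem \cite{Hoc}, it is Cohen--Macaulay of dimension $\dim Z + 1$. Hence so is the ring.
\end{proof}

\begin{ex}\label{e:string}
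Let $\s = \s_{\bm i}$. By \cite[Theorem 5.10]{Fuj1}, $\Delta$ is the string polytope in suitable unimodular coordinates $a_1, \ldots, a_N$. It is cut out of the string cone by the inequalities $n_k \geq 0$ \cite{Lit}, where
\[n_k \coloneqq \langle \lambda, h_{i_k} \rangle \deg{} - a_k - \sum_{l > k} \langle \alpha_{i_l}, h_{i_k} \rangle a_l.\]
The form
\[\omega(x, y) = \sum_{k=1}^N \frac{(\alpha_{i_k}, \alpha_{i_k})}{2}\, a_k(x)\, n_k(y)\]
satisfies \eqref{eq:sym} and Proposition \ref{p:form} (1), so it is our form.

Let $F$ be a face with $T_F = \{n_k \geq 0 \text{ for } k \in S\}$, for some set $S$ of positions. Define $x$ of degree $1$ by descending induction on $k$: put $a_k(x) = 0$ for $k \notin S$, and
\[a_k(x) = \max\Big(0, \big\langle \lambda - \sum_{l > k} a_l(x)\alpha_{i_l}, h_{i_k} \big\rangle\Big) \quad \text{for } k \in S.\]
Then $x \in K_F^-$ and $\wt x = v\lambda$, where $v$ is the Demazure product of the subword $S$. So $v_F\lambda = v\lambda$. For these faces, Theorem \ref{t:faces} is thus the subword rule of \cite{Fuj2, KoM}.
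\end{ex}

\begin{ex}
Let $G = SL_3$, $(\alpha_i, \alpha_i) = 2$ and ${\bm i} = (1, 2, 1)$. We use string coordinates.

For $\lambda = \rho$, the vertex $F = (0, 1, 1)$ lies on four facets. One finds
\[K_F^- = \{(0, 0, c) \mid c \geq 1\}, \qquad K_F^+ = \{(3 - 2c, 2, c) \mid c \geq 2\}.\]
Their weights are $\rho - c\alpha_1$ and $(c - 2)\alpha_1 - \alpha_2$. The nearest points are $\alpha_2$ and $-\alpha_2$, so $v_F = s_1$ and $w_F = s_2s_1$.

For $\lambda = \varpi_1$, the polytope is the triangle with vertices $(0,0,0)$, $(1,0,0)$, $(0,1,1)$. The edge $a_1 = 0$ satisfies Theorem \ref{t:faces} (3) with $x = (0,1,1)$, $u = (0,-1,-1)$, $v = s_2$ and $w = s_2s_1$. It is the limit of the coordinate line in $\mathbb{P}^2$ that is not a Richardson variety.
\end{ex}

We end by showing that shellability cannot be strengthened to convexity. The obstruction goes back to Gretenkort--Kleinschmidt--Sturmfels \cite{GKS}.

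\begin{prop}\label{p:notconvex}
Let $G = SL_5$, $\lambda = \rho$, $v = s_1s_2s_1$, and $\s = \s_{\bm i}$ for ${\bm i} = (1,2,1,3,2,1,4,3,2,1)$. There is no embedding of $\Delta(X^v)$ in $\R^7$ that is affine on each maximal face and maps the lattice parallel to that face onto $\Z^7$.
\end{prop}

\begin{proof}
The string cone is given by $a_1 \geq 0$, $a_2 \geq a_3 \geq 0$, $a_4 \geq a_5 \geq a_6 \geq 0$ and $a_7 \geq \cdots \geq a_{10} \geq 0$ \cite{Lit}. These inequalities are strict at the point $(1,2,1,3,2,1,4,3,2,1)$, where all $n_k$ vanish. Near this point $\Delta$ is therefore the orthant in the unimodular coordinates $n_k$.

Take a nearby point at which $n_k = 0$ exactly for the seven $k$ with $i_k \leq 2$. By Example \ref{e:string}, $\Delta(X^v)$ is there locally the product of $\R^3$ with the cone over the subword complex $\Sigma$ of $(1,2,1,2,1,2,1)$ and $v$. This complex is a $3$-sphere on seven vertices \cite{KnM2}. By invariance of domain, an embedding as in the statement would give a complete unimodular fan in $\R^4$ with underlying complex $\Sigma$.

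The minimal nonfaces of $\Sigma$ are the complements of the maximal subwords that contain no reduced word for $v$. There are seven such subwords, with positions
\[1246,\quad 1346,\quad 1356,\quad 1357,\quad 2357,\quad 2457,\quad 2467.\]
But a complete unimodular fan in $\R^d$ with $d + 3$ rays has three or five minimal nonfaces, by Batyrev \cite[Section 5]{Bat}. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{And} D. Anderson, Okounkov bodies and toric degenerations, Math. Ann. 356 (2013), 1183--1202.
\bibitem{Bat} V. V. Batyrev, On the classification of smooth projective toric varieties, T\^ohoku Math. J. 43 (1991), 569--585.
\bibitem{BFZ} A. Berenstein, S. Fomin, and A. Zelevinsky, Cluster algebras III, Duke Math. J. 126 (2005), 1--52.
\bibitem{BZ} A. Berenstein and A. Zelevinsky, Quantum cluster algebras, Adv. Math. 195 (2005), 405--455.
\bibitem{BK} M. Brion and S. Kumar, Frobenius Splitting Methods in Geometry and Representation Theory, Birkh\"auser, 2005.
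\bibitem{BM} H. Bruggesser and P. Mani, Shellable decompositions of cells and spheres, Math. Scand. 29 (1971), 197--205.
\bibitem{CEH} C. Chang, P. Enugandla, and J. Hlavinka, Fence complexes and toric degenerations of positroid varieties, arXiv:2606.12815.
\bibitem{CKKP} Y. Cho, M. Kim, Y. Kim, and E. Park, Newton--Okounkov bodies of partial flag varieties via cluster algebras, arXiv:2606.08570.
\bibitem{CPS} R. W. Cottle, J.-S. Pang, and R. E. Stone, The Linear Complementarity Problem, Academic Press, 1992.
\bibitem{Fuj1} N. Fujita, Semi-toric degenerations of Richardson varieties arising from cluster structures on flag varieties, arXiv:2110.12731.
\bibitem{Fuj2} N. Fujita, Schubert calculus from polyhedral parametrizations of Demazure crystals, arXiv:2008.04599.
\bibitem{FN} N. Fujita and Y. Nishiyama, Combinatorics of semi-toric degenerations of Schubert varieties in type $C$, arXiv:2306.14485.
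\bibitem{FO} N. Fujita and H. Oya, Newton--Okounkov polytopes of Schubert varieties arising from cluster structures, arXiv:2002.09912.
\bibitem{GSV} M. Gekhtman, M. Shapiro, and A. Vainshtein, Cluster algebras and Poisson geometry, Mosc. Math. J. 3 (2003), 899--934.
\bibitem{GY} K. R. Goodearl and M. Yakimov, Poisson structures on affine spaces and flag varieties II, Trans. Amer. Math. Soc. 361 (2009), 5753--5780.
\bibitem{GKS} J. Gretenkort, P. Kleinschmidt, and B. Sturmfels, On the existence of certain smooth toric varieties, Discrete Comput. Geom. 5 (1990), 255--262.
\bibitem{Hoc} M. Hochster, Rings of invariants of tori, Cohen--Macaulay rings generated by monomials, and polytopes, Ann. of Math. 96 (1972), 318--337.
\bibitem{KK} M. Kashiwara and M. Kim, Laurent phenomenon and simple modules of quiver Hecke algebras, Compos. Math. 155 (2019), 2263--2295.
\bibitem{Kim} G. Kim, Richardson varieties in a toric degeneration of the flag variety, Ph.D. thesis, University of Michigan, 2015.
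\bibitem{Kimu} Y. Kimura, Quantum unipotent subgroup and dual canonical basis, Kyoto J. Math. 52 (2012), 277--331.
\bibitem{KLS} A. Knutson, T. Lam, and D. E. Speyer, Projections of Richardson varieties, J. Reine Angew. Math. 687 (2014), 133--157.
\bibitem{KnM1} A. Knutson and E. Miller, Gr\"obner geometry of Schubert polynomials, Ann. of Math. 161 (2005), 1245--1318.
\bibitem{KnM2} A. Knutson and E. Miller, Subword complexes in Coxeter groups, Adv. Math. 184 (2004), 161--176.
\bibitem{KoM} M. Kogan and E. Miller, Toric degeneration of Schubert varieties and Gelfand--Tsetlin polytopes, Adv. Math. 193 (2005), 1--17.
\bibitem{Lit} P. Littelmann, Cones, crystals, and patterns, Transform. Groups 3 (1998), 145--179.
\bibitem{Mor} S. Morier-Genoud, Geometric lifting of the canonical basis and semitoric degenerations of Richardson varieties, Trans. Amer. Math. Soc. 360 (2008), 215--235.
\bibitem{Qin} F. Qin, Dual canonical bases and quantum cluster algebras, arXiv:2003.13674.
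\bibitem{Sta} R. P. Stanley, Linear Diophantine equations and local cohomology, Invent. Math. 68 (1982), 175--193.
\bibitem{Ye} J. Y. Ye, Partitions of canonical bases, arXiv:2608.24028.
\bibitem{ZS} O. Zariski and P. Samuel, Commutative Algebra, Vol. II, Van Nostrand, 1960.
\bibitem{Zie} G. M. Ziegler, Lectures on Polytopes, Springer, 1995.
\end{thebibliography}
\end{document}
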